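\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\UX}{UX}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\ad}{ad}
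\DeclareMathOperator{\trace}{tr}

\begin{document}

\title{Ado's theorem and ideals in universal enveloping algebras of Sabinin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic zero, we give a necessary and
sufficient condition for a finite--dimensional Sabinin algebra to embed into a
finite--dimensional algebra, and we deduce a criterion for a variety of loops to
satisfy Ado's theorem. We also prove that the augmentation ideal is the only proper
ideal of the universal enveloping algebra of a finite--dimensional simple Sabinin
algebra, with exactly three kinds of exceptions: Lie algebras, the
seven--dimensional Malcev algebra, and simple algebras with their
Shestakov--Umirbaev operations.
\end{abstract}

\section{Introduction}

\bigskip
\emph{Throughout, $k$ is an algebraically closed field of characteristic zero, and
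formal loops and Sabinin algebras are finite--dimensional over $k$.}
\bigskip

A formal loop on a vector space $V$ is a $V$--valued power series $F(x,y)$ with
$F(x,0)=x$ and $F(0,y)=y$. The Taylor series of the product of a local analytic loop
is an example. Convolution with $F$ turns the distributions supported at $0$ into a
nonassociative bialgebra, whose space of primitive elements is $V$. Shestakov and
Umirbaev \cite{SU} defined on any algebra $A$ a family of multilinear operations,
starting with the commutator, that make it a Sabinin algebra $\UX(A)$. The primitive
elements are closed under these operations, so $V$ becomes a Sabinin algebra $S$. The
functor $F\mapsto S$ is an equivalence of categories, and the bialgebra of
distributions is the universal enveloping algebra $U(S)$: for unital $A$, every
homomorphism $S\to\UX(A)$ extends to $U(S)\to A$ \cite{P2,MP2}. Lie algebras, Malcev
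algebras, Bol algebras and Lie triple systems correspond to formal groups, Moufang
loops, left Bol loops and Bruck loops, respectively.

We call $S$, or its loop, \emph{linear} if $S$ embeds into $\UX(A)$ for some
finite--dimensional algebra $A$. Equivalently, $U(S)$ has an ideal of finite
codimension that meets $S$ trivially. Lie algebras are linear by Ado's theorem. So are
Malcev algebras \cite{PS} and nilpotent Sabinin algebras \cite{MPS2}. On the other
hand, Mostovoy and P\'erez-Izquierdo \cite{MP1} found that a linear Lie triple system
must be nilpotent; see also \cite[Section 6]{MP2} for non--linear formal loops. They
conjectured that the enveloping algebra of a simple Lie triple system has no proper
ideal besides the augmentation ideal, and P\'erez-Izquierdo \cite{P1} proved this in
finite dimension, even for right ideals. These results are surveyed by Mostovoy,
P\'erez-Izquierdo and Shestakov in \cite{MPS1}, where the following is posed.

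\bigskip
\noindent\textbf{Problem.}\enskip\emph{Give criteria for Ado's theorem to hold in a
variety of loops, that is, for all its finite--dimensional members to be linear.}
\bigskip

In this paper we characterize the linear Sabinin algebras, with no assumption on the
identities that they satisfy. Ideals other than zero and the whole algebra are called
proper, and $S\neq0$ is simple if it has no proper ideals. For simple Sabinin algebras
the behavior found in \cite{P1} turns out to be the rule.

\begin{theorem}\label{simple.th}
For a simple Sabinin algebra $S$ the following are equivalent:
\begin{enumerate}
\item[(i)] $U(S)$ has a proper ideal other than its augmentation ideal;
\item[(ii)] $S$ is linear;
\item[(iii)] $S$ is a Lie algebra, or the seven--dimensional simple Malcev algebra, or
$S\cong\UX(B)$ for a simple algebra $B$.
\end{enumerate}
\end{theorem}

The last case occurs, for instance, for every simple anticommutative algebra $B$.

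To state the general result, consider the translations $L_x\colon y\mapsto F(x,y)$
and $R_x\colon y\mapsto F(y,x)$. Their logarithms are power series in $x$ whose
coefficients are formal vector fields on $V$. The Lie algebra $\g=\g(S)$ generated by
these coefficients will be called the \emph{multiplication algebra} of $S$. It is the
infinitesimal form of the multiplication group of a loop. The fields in $\g$ that
vanish at $0$ form a subalgebra $\h=\h(S)$, which acts on $V=\g/\h$ and on every
quotient of $S$.

If $A$ is a unital algebra, its product induces a formal loop $P(A)$ around the point
$k1$ of the projective space of $A$. The multiplication algebra of $P(A)$ lies in
$pgl(A)\cong sl(A)$. When it is all of $sl(A)$ and $\dim A\geq3$, we say that the
Sabinin algebra of $P(A)$ is \emph{of projective type}. This is the case for a generic
$A$. Such Sabinin algebras are simple and not linear, although their multiplication
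algebras are finite--dimensional. They are the only source of this phenomenon.

\begin{theorem}\label{ado.th}
A Sabinin algebra $S$ with no quotient of projective type is linear if and only if
$\g$ is finite--dimensional. In general, $S$ is linear if and only if
\begin{enumerate}
\item[(a)] $\g$ is finite--dimensional;
\item[(b)] $\h\cap[\g,\g]$ is algebraic in one, and then in every, faithful
finite--dimensional representation of $\g$;
\item[(c)] there are positive integers $m_1,\dots,m_r$ such that $\sum m_i\tau_i$
vanishes on $\h\cap[\g,\g]$, where $\tau_1,\dots,\tau_r$ are the traces of $\h$ on the
quotients of $S$ of projective type.
\end{enumerate}
Condition (a) alone holds if and only if some central extension of $S$ is linear.
\end{theorem}

This answers the problem above.

\begin{corollary}\label{variety.cor}
A variety of formal loops satisfies Ado's theorem if and only if all its
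finite--dimensional members have finite--dimensional multiplication algebras and none
of them is of projective type. This is so for Moufang loops, for conjugacy closed
loops and for automorphic loops.
\end{corollary}

The Moufang case recovers \cite{PS} over $k$. The next corollary contains the theorem
of \cite{P1}, since a simple Lie triple system is a Bol algebra that is not Malcev.

\begin{corollary}\label{bol.cor}
If a simple Bol algebra is not a Malcev algebra, then its enveloping algebra has no
proper right ideal besides the augmentation ideal. An arbitrary Bol algebra is linear
if and only if its multiplication algebra is finite--dimensional.
\end{corollary}

There is also a consequence for topological loops. A connected Lie group $G$ is the
multiplication group of a topological loop if it acts transitively and effectively on
the loop, and the left and right translations are elements of $G$ that depend
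continuously on the point and generate $G$. The question of which Lie groups occur has
been studied in \cite{NS} and, for loops of dimension three, in \cite{F1,F2}. For
simple groups we obtain the complete list.

\begin{corollary}\label{top.cor}
A simple real Lie algebra is the Lie algebra of the multiplication group of a connected
topological loop if and only if it is $sl(4,\mathbb R)$, $sl(8,\mathbb R)$, $so(8)$,
$so(4,4)$ or $so(8,\mathbb C)$.
\end{corollary}

\section{Proof of Theorem \ref{simple.th}}

We deduce the theorem from four statements, which are proved in
Sections~\ref{dictionary.sec}--\ref{finite.sec}.

Let $n=\dim V$ and let $\cO$ be the algebra of power series on $V$, so that $U(S)$ is
the continuous dual of $\cO$. If $C$ is a complete local Noetherian $k$--algebra with
maximal ideal $\fm$ and residue field $k$, then $F$ makes $V\otimes\fm$ a loop with
unit $0$. Its elements are called points. A formal transformation $\varphi$ of $V$ over
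$C$ that is the identity modulo $\fm$ has a logarithm $X$. This is the vector field
with coefficients in $\fm$ such that $f\circ\varphi^{-1}=e^Xf$ for all $f\in\cO$. By
the Baker--Campbell--Hausdorff formula, $\cG(C)=\exp(\g\mathbin{\hat\otimes}\fm)$ is a
group. It contains all the translations by points, and the stabilizer of $0$ in it is
$\exp(\h\mathbin{\hat\otimes}\fm)$. We write $\fr$ for the subalgebra of $\g$ generated
by the coefficients of $\log R_x$.

A Lie algebra $\fa$ of vector fields is transitive if its values at $0$ fill $V$. Both
$\g$ and $\fr$ are transitive. Let $\fa_j\subseteq S^{j+1}V^*\otimes V$ be the space of
lowest terms of degree $j+1$ of the fields in $\fa$. Then $\bigoplus_j\fa_j$ is a graded
Lie algebra with $\fa_{-1}=V$ and $\fa_0\subseteq gl(V)$. Since brackets with $V$ are
partial derivatives, $\fa_j=0$ implies $\fa_{j+1}=0$. For the same reason $\h$ contains
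no nonzero ideal of $\g$.

\begin{lemma}\label{dictionary.lem}
Let $S$ be a Sabinin algebra.
\begin{enumerate}
\item[(1)] The ideals of $U(S)$ are its $\g$--submodules, and the right ideals are its
$\fr$--submodules.
\item[(2)] $S$ is linear if and only if $\g$ is finite--dimensional and $\h$ is the
stabilizer of a vector in a finite--dimensional $\g$--module.
\item[(3)] The ideals of $S$ are the $\g_0$--submodules of $V$. For an ideal $N$ there
is an epimorphism $\g\to\g(S/N)$ that maps $\h$ onto $\h(S/N)$. Its kernel $\fn$ is the
largest ideal of $\g$ with $\fn(0)\subseteq N$, and $\fn(0)=N$.
\end{enumerate}
\end{lemma}

For a Lie algebra $\fa\subseteq gl(V)$, let $\cP(\fa)$ be the space of trilinear maps
$t\colon V^3\to V$ such that
\[
t(\,\cdot\,,u,v),\quad t(u,\,\cdot\,,v),\quad t(u,v,\,\cdot\,)\ \in\ \fa
\qquad\text{for all }u,v\in V.
\]
The associator of $F$, and that of every isotope of $F$, has its cubic term in
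$\cP(\g_0)$. This leads to the following statement.

\begin{proposition}\label{moufang.prop}
If all the elements of $\cP(\g_0)$ are alternating, then $F$ is a Moufang loop.
\end{proposition}

The main point is that the space $\cP$ is very small for irreducible algebras. The next
theorem takes the place of the result in \cite{P1} that the maps $c\mapsto[c,a,b]$ on a
simple Lie triple system generate all endomorphisms.

\begin{theorem}\label{trilinear.th}
Let $\fa\subseteq gl(V)$ be an irreducible Lie algebra. If $\cP(\fa)$ contains a map
that is not alternating, then $[\fa,\fa]$ is $sl(V)$, or $sp(V)$ for some symplectic
form on $V$.
\end{theorem}

\begin{proposition}\label{finite.prop}
Assume that $\g$ is finite--dimensional and that $[\g_0,\g_0]$ is $sl(V)$ or $sp(V)$.
If $\g_1=0$, then $F$ is isomorphic to the loop $x+y+xy$ of an algebra $B$, and
$S\cong\UX(B)$. If $\g_1\neq0$, then $S$ is of projective type.
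\end{proposition}

If $S$ is simple, then $\g_0$ is irreducible by Lemma~\ref{dictionary.lem}. An ideal of
$B$ gives a quotient of the loop $x+y+xy$, and an ideal of a Malcev algebra gives a
quotient of its Moufang loop. A simple Malcev algebra is either a Lie algebra or the
algebra of traceless octonions \cite{Sa,Ku}. So the four statements yield a
classification.

\begin{theorem}\label{class.th}
A simple Sabinin algebra is a Lie algebra or the seven--dimensional simple Malcev
algebra, or else $[\g_0,\g_0]$ is $sl(V)$ or $sp(V)$ and one of the following holds:
\begin{enumerate}
\item[(1)] $\g_1=0$, $F$ is the loop $x+y+xy$ of a simple algebra $B$, and
$S\cong\UX(B)$;
\item[(2)] $S$ is of projective type;
\item[(3)] $\g$ is infinite--dimensional.
\end{enumerate}
\end{theorem}

In cases (2) and (3) we have $\g_1\neq0$. We now use, as in \cite{P1}, the
irreducibility of symmetric powers.

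\begin{lemma}\label{submodule.lem}
Let $\fa$ be a transitive Lie algebra of vector fields such that $\fa_1\neq0$ and
$\fa_0$ contains $sl(V)$ or $sp(V)$. Then the augmentation ideal is the only proper
$\fa$--submodule of $U(S)$.
\end{lemma}
\begin{proof}
By duality, we must show that a nonzero closed submodule $M\subseteq\cO$ is $k$ or
$\cO$. The lowest terms of the elements of $M$ span a module over $\bigoplus\fa_j$.
Each $S^dV^*$ is irreducible under $\fa_0$, so this module is a sum of some of the
$S^dV^*$.

Suppose that it contains $S^dV^*$ with $d\geq1$. By differentiation it contains all the
lower degrees. Choose $Z\in\fa_1$ and $\xi\in V^*$ with $Z\xi\neq0$. Then
$Z\xi^d=d\xi^{d-1}Z\xi\neq0$, so it contains $S^{d+1}V^*$ too. Hence it contains all
degrees and, $M$ being closed, $M=\cO$.

Otherwise $M=kf$ with $f(0)\neq0$, and $Xf=\phi(X)f$ for a character $\phi$ of $\fa$.
Evaluating at $0$ we see that the fields that vanish at $0$ kill $f$. So $\fa_0$ kills
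$df(0)$. As $\fa_0$ is nonzero and irreducible, $df(0)=0$. Then $\phi=0$ and $f$ is
constant.
\end{proof}

Theorem~\ref{class.th} and Lemmas~\ref{dictionary.lem} and \ref{submodule.lem} show
that (i) implies (iii) in Theorem~\ref{simple.th}. The algebras in (iii) are linear:
they embed into a matrix algebra, the octonions, or $B$. Finally, (ii) implies (i),
since an ideal of finite codimension that meets $S$ trivially is proper and differs
from the augmentation ideal. This proves Theorem~\ref{simple.th}. The same two lemmas
show that algebras of projective type are simple and not linear, because they have
$\g_0=gl(V)$ and $\g_1\neq0$.

\section{Proof of Lemma \ref{dictionary.lem}}\label{dictionary.sec}

(1) The left multiplications of $U(S)$ are spanned by the transposes of the
coefficients, with respect to $x$, of the operator $f\mapsto f\circ L_x=e^{-\log L_x}f$.
These coefficients and those of $\log L_x$ generate the same unital associative
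algebra. The same holds on the right, and (1) follows.

(2) For $X\in\g$ we have $X\cdot1=-X(0)\in V\subseteq U(S)$. By the
Poincar\'e--Birkhoff--Witt theorem $U(S)\cong\cU(\g)/\cU(\g)\h$ as a module, where
$\cU(\g)$ is the usual enveloping algebra. If $I$ is an ideal of finite codimension with
$I\cap V=0$, then $\h$ is the stabilizer of $1$ in $U(S)/I$. This module is faithful
because $\h$ contains no nonzero ideal, so $\g$ is finite--dimensional. Conversely, if
$\h$ is the stabilizer of $v$ in a finite--dimensional module $M$, the kernel of the
module map $U(S)\to M$, $1\mapsto v$, is an ideal of the required kind.

(3) Let $N$ be an ideal. In suitable coordinates the corresponding homomorphism of loops
$\pi\colon F\to F'$ is the linear projection $V\to V/N$. Since $\pi L_x=L_{\pi x}\pi$
and $\pi R_x=R_{\pi x}\pi$, the fields in $\g$ project to $V/N$. Thus $\g_0$ preserves
$N$, and we get an epimorphism $\g\to\g(S/N)$. Up to sign, the coefficients of degree
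one of $\log L_x$ and $\log R_x$ are the fields
\[
\ell_u(y)=D_1F(0,y)u,\qquad r_u(y)=D_2F(y,0)u\qquad(u\in V).
\]
The kernel $\fn$ contains $\ell_u$ for all $u\in N$, so $\fn(0)=N$. The preimage of
$\h(S/N)$ is $\{X\in\g\mid X(0)\in N\}=\h+\fn$. Hence $\h$ maps onto $\h(S/N)$. Since
$\h(S/N)$ contains no nonzero ideal, $\fn$ is the largest ideal in this preimage.

Conversely, let $N$ be a $\g_0$--submodule and put $\fq=\{X\in\g\mid X(0)\in N\}$. Then
$[\h,\fq]\subseteq\fq$ and $\fq=\h+\ell_N=\h+r_N$. If $\beta(x,y)$ is the bilinear term
of $F$, then
\[
[\ell_u,r_v](0)=\beta(u,v)-\beta(u,v)=0 .
\]
Therefore $\fq$ is a subalgebra. Choose a basis $X_1,\dots,X_n$ of $\g$ modulo $\h$
whose first $s$ elements form a basis of $\fq$ modulo $\h$. Introduce coordinates by
the algebra isomorphism
\[
\cO\to k[[x_1,\dots,x_n]],\qquad f\mapsto(e^{x_1X_1}\cdots e^{x_nX_n}f)(0).
\]
The functions $f$ with $(\fq\,\cU(\g)f)(0)=0$ form a $\g$--submodule, which is
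$k[[x_{s+1},\dots,x_n]]$ by the Poincar\'e--Birkhoff--Witt theorem. So this subalgebra
is stable under the left and the right translations. This means that the last $n-s$
coordinates of $F(x,y)$ depend only on the last $n-s$ coordinates of $x$ and of $y$.
They define a quotient loop, and $N$ is the corresponding ideal.

\section{The Moufang case}

Here we prove Proposition~\ref{moufang.prop}. The characterization of Bol and Moufang
three--webs by the skew--symmetry of their curvature is classical
\cite[Chapter 4]{AS}. We include the argument, since we need it for formal loops.

For a formal loop, over $k$ or over a ring $C$ as above, the associator vanishes when
one of its arguments does. So
\begin{equation}\label{assoc.eq}
F(F(x,y),z)-F(x,F(y,z))=t(x,y,z)+\text{higher terms},
\end{equation}
where $t$ is trilinear and every term involves all of $x,y,z$.

Take $C=k[[a,c]]$, where $a$ and $c$ are generic points, and put
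\[
\varphi=L_c,\qquad \alpha=R_{a\backslash c}^{-1}L_c,\qquad \psi=L_a^{-1}L_c,\qquad
F'(x,y)=\varphi^{-1}F(\alpha(x),\psi(y)).
\]
Then $\alpha(0)=a$, $\psi(0)=a\backslash c$ and $\varphi(0)=c$, and $F'$ is a formal
loop over $C$ whose translations $L'_x,R'_x$ belong to $\cG(C[[x]])$. Let $t'$ be the
cubic term of its associator. The transformations
\[
(L'_xL'_y)^{-1}L'_{F'(x,y)},\qquad (L'_xR'_y)^{-1}R'_yL'_x,\qquad
(R'_{F'(x,y)})^{-1}R'_yR'_x
\]
lie in $\cG(C[[x,y]])$ and fix $0$. Hence the logarithms of their differentials at $0$
have coefficients in $\g_0$. By (\ref{assoc.eq}), the terms of degree two in $x,y$ of
these logarithms are $t'(x,y,\cdot)$, $t'(x,\cdot,y)$ and $t'(\cdot,x,y)$. Thus
$t'\in\cP(\g_0)\otimes C$, and $t'$ is alternating by hypothesis.

Consider the invertible matrix $X(x,z)=D_1F(x,x\backslash z)$, and define a bilinear
map $\Gamma(x,z)$ by
\[
\partial_uX(x,z)\,v=X(x,z)\,\Gamma(x,z)(u,v),
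\]
where $\partial_u$ differentiates with respect to $x$. The derivative of
$F(F(x,y),w)-F(x,F(y,w))$ with respect to $x$ at $0$, in the direction $v$, is
\[
X(y,z)X(0,y)v-X(0,z)v,\qquad z=F(y,w).
\]
Differentiating this with respect to $y$ at $0$ in the direction $u$, with $z$ fixed, we
get
\begin{equation}\label{gamma.eq}
\Gamma(0,z)(u,v)=-\beta(v,u)+t(v,u,z)+O(z^2),
\end{equation}
where $\beta$ is again the bilinear term of $F$. For the loop $F'$ the chain rule gives
$X'(x,z)=D\varphi(z)^{-1}X(\alpha(x),\varphi(z))D\alpha(x)$. Therefore, with the
derivatives of $\alpha$ taken at $0$,
\[
D\alpha\;\Gamma'(0,z)(u,u)=\Gamma(a,\varphi(z))(D\alpha\,u,D\alpha\,u)+D^2\alpha(u,u).
\]
By (\ref{gamma.eq}) for $F'$, the left side has no term linear in $z$. So the derivative
of $\Gamma(x,z)(u,u)$ with respect to $z$ vanishes at the generic point $(a,c)$. In other
words, $\gamma(x)(u)=\Gamma(x,z)(u,u)$ does not depend on $z$.

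The equation $\ddot x=-\gamma(x)(\dot x)$, with $x(0)=a$ and $\dot x(0)=u$, has a formal
solution $x(s)=e(a,su)$, where $e(a,u)=a+u+O(u^2)$. Along it,
\[
\frac{d}{ds}\bigl(X(x(s),z)\dot x(s)\bigr)
=X(x(s),z)\bigl(\gamma(x(s))(\dot x(s))+\ddot x(s)\bigr)=0 .
\]
Since $\frac{d}{ds}L_{x(s)}(y)=X(x(s),L_{x(s)}(y))\dot x(s)$, the family
$L_{x(s)}L_a^{-1}$ is the flow of the fixed vector field $z\mapsto X(a,z)u$. Its values
at $s=1$ and $s=-1$ are inverse to each other, which reads
\[
L_aL_{e(a,u)}^{-1}L_a=L_{e(a,-u)}.
\]
Given a point $a$, every point $b$ has the form $e(a,u)$. Hence $L_aL_b^{-1}L_a$ is
always a left translation. Taking $a=0$ we see that inverses of left translations are
left translations. So $L_aL_bL_a$ is one as well, and evaluation at $0$ gives the left
Bol identity $L_aL_bL_a=L_{F(a,F(b,a))}$.

The opposite loop has the same multiplication algebra, so $F$ also satisfies the right
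Bol identity. A loop that satisfies both is Moufang.

\section{Proof of Theorem \ref{trilinear.th}}

For symmetric trilinear maps the theorem is the classical description of the
irreducible algebras with nonzero second prolongation \cite{KN}. The idea of evaluating
prolongations on highest weight vectors and their tangent spaces comes from Hwang and
Mok \cite{HM}.

We may assume that $\dim V\geq2$ and that $\fa=\fs\oplus k\id$ with $\fs$ semisimple.
Fix a Borel subalgebra $\fb$ of $\fa$, simple roots $\alpha_i$ and Chevalley generators
$e_i,f_i,h_i$. Let $v\in V$ and $\xi\in V^*$ be highest weight vectors, of weights
$\lambda$ and $\mu$. Both weights are nonzero on every simple ideal of $\fs$.

Suppose that $\lambda+\mu$ is a root. Then $\fs$ is simple. The only dominant roots that
are not fundamental weights are $\omega_1+\omega_l$ in type $A_l$ and $2\omega_1$ in
type $C_l$. Hence $\fs$ is $sl(V)$ or $sp(V)$. From now on we assume that $\lambda+\mu$
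is not a root, and we show that all the elements of $\cP(\fa)$ are alternating.

The space $T=\fa v$ is $\fb$--stable. Its weights are $\lambda$ and some of the
$\lambda-\alpha$ with $\alpha$ a root. The lowest weight $-\mu$ of $V$ is not among
them, so $T\neq V$. We claim that for $X\in\fa$:
\begin{enumerate}
\item[(1)] if $XT\subseteq T$, then $Xv\in kv$;
\item[(2)] if $XV\subseteq kv$, then $X=0$;
\item[(3)] if $XT=0$, then $X=0$.
\end{enumerate}

The stabilizer of $T$ contains $\fb$, so it is generated by $\fb$ and some of the $f_i$.
If (1) fails, it contains an $f_i$ with $\lambda(h_i)\geq1$. Since $T\neq V$, some $f_j$
does not stabilize $T$. Then $j\neq i$ and $f_jv\neq0$. Put $m=-\alpha_j(h_i)$. The
vector $f_jv\in T$ is killed by $e_i$, and its $h_i$--weight is at least $m+1$. So
$f_i^{m+1}f_jv$ is a nonzero element of $T$. This is impossible because
$\alpha_j+(m+1)\alpha_i$ is not a root.

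The elements $X$ in (2) form a $\fb$--submodule of $v\otimes V^*$. If it were nonzero it
would contain $v\otimes\xi$, and $\lambda+\mu$ would be a root.

The elements $X$ in (3) form a $\fb$--submodule of $\fa$. If it were nonzero it would
contain $\id$ or the highest root vector $e_\theta$ of a simple ideal. But $v\in T$, and
$e_\theta e_{-\theta}v=\lambda(h_\theta)v\neq0$. This proves the claim.

The space $\cP(\fa)$ is an $\fa$--module and is stable under permutations of the
arguments. So it is enough to show that the submodule $\cP^+$ of maps that are symmetric
in the first two arguments is zero. Let $t\in\cP^+$. For all $y$ and $z$ we have
$t(v,y,z)=t(\cdot,y,z)v\in T$. By (1) applied to $t(v,\cdot,z)$, we get $t(v,v,z)\in kv$.
By (2),
\[
t(v,v,\cdot)=0 .
\]
This holds for every element of $\cP^+$, in particular for $Y\cdot t$ with $Y\in\fa$.
Hence $t(v,Yv,z)=0$, and (3) gives $t(v,\cdot,z)=0$. The vectors $x$ such that
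$t(x,\cdot,\cdot)=0$ for all $t\in\cP^+$ form a submodule of $V$, and it contains $v$.
Therefore $\cP^+=0$.

\section{The finite--dimensional case}\label{finite.sec}

In this section $\g$ is finite--dimensional. The hull of a linear Lie algebra is the
smallest algebraic group whose Lie algebra contains it. Given a faithful
finite--dimensional $\g$--module $M$, let $G,H\subseteq GL(M)$ be the hulls of $\g$ and
$\h$. Exponentiating $\log L_x$ and $\log R_y$ in $M$, we get points $\lambda(x)$ and
$\rho(y)$ of $G$ with values in power series rings. Since $L_xR_y(0)=R_yL_x(0)$, the
logarithm of
\[
c(x,y)=\lambda(x)^{-1}\rho(y)^{-1}\lambda(x)\rho(y)
\]
has its coefficients in $\h$.

\begin{lemma}\label{units.lem}
Every algebraic character of $H$ takes the value $1$ on $c(x,y)$.
\end{lemma}
\begin{proof}
The Zariski closures $Y_1,Y_2\subseteq G$ of $\lambda$ and $\rho$ are irreducible and
contain $1$. The map $k[Y_1]\otimes k[Y_2]\to k[[x,y]]$ is injective, so the commutator
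maps $Y_1\times Y_2$ into $H$. Composing with a character we get an invertible regular
function on $Y_1\times Y_2$. By Rosenlicht's theorem \cite{Ro}, such a function is the
product of a function on $Y_1$ and a function on $Y_2$. It equals $1$ on
$Y_1\times\{1\}$ and on $\{1\}\times Y_2$, hence everywhere.
\end{proof}

We now prove Proposition~\ref{finite.prop}. Put $\fs=[\g_0,\g_0]$ and let $E$ be the
Euler field. A field vanishing at $0$ with linear part $E$ equals $E$ in suitable formal
coordinates. So if $\id\in\g_0$ we may assume that $E\in\g$, and then
$\g=\bigoplus\g_j$.

Assume that $\g_1=0$. If $\id\in\g_0$, then $\g=V\oplus\g_0$ by this remark. Otherwise
$\h\cong\fs$, and we choose an $\h$--stable complement $V'$ to $\h$ in $\g$. The modules
$\Lambda^2V$ and $\fs\oplus V$ have no common composition factor, so $V'$ is abelian. In
coordinates in which $V'$ consists of the constant fields, $\h$ consists of linear
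fields. Thus in both cases
\begin{equation}\label{affine.eq}
\g=V\oplus\g_0
\end{equation}
is an algebra of affine fields. Then $F$ is affine in each argument, so $F(x,y)=x+y+xy$
for an algebra structure $B$ on $V$. Evaluating distributions on the function
$x\mapsto1+x$ gives a homomorphism $U(S)\to k1\oplus B$ that is the identity on $V$.
Hence $S\cong\UX(B)$.

Assume that $\g_1\neq0$. We claim that $\g_1=V^*E$, which is clear for $n=1$. If $n\geq2$
and $\fs=sl(V)$, the quadratic fields form the sum of two non--isomorphic irreducible
modules, $V^*E$ and the divergence--free fields. If $\fs=sp(V,\omega)$ with $n\geq4$, the
Lie derivative of $\omega$ along a field in $\g_1$ is $f\omega$ with $f$ linear. From
$df\wedge\omega=0$ we get $f=0$, so $\g_1$ is the irreducible module of quadratic
Hamiltonian fields. Thus, if the claim fails, $\g_1$ contains the Hamiltonian fields of
$p^3$ and $p^2q$ on a coordinate plane $(p,q)$. They generate the Hamiltonian fields of
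all $p^m$ with $m\geq3$, against $\dim\g<\infty$. This proves the claim.

It follows that $\g_0\supseteq[V,\g_1]=gl(V)$. Moreover $\g_2=0$. For $n=1$ this holds
because $x^2\partial$ and $x^3\partial$ generate an infinite--dimensional algebra. For
$n\geq2$, Euler's identity shows that a field in $\g_2$ is $qE$ with $q$ quadratic, and
$\partial_v(qE)=(\partial_vq)E+qv$ lies in $V^*E$ for all $v$ only if $q=0$. So we may
assume that
\[
\g=V\oplus gl(V)\oplus V^*E .
\]
This is the algebra $sl(A)$ of projective vector fields, where $A=k1\oplus V$ and $x$
stands for the line $k(1+x)$. The subalgebra $\h$ is the stabilizer of $k1$.

Apply Lemma~\ref{units.lem} to $M=A$ and to the character of $H$ on $k1$. It gives
$\lambda(x)\rho(y)1=\rho(y)\lambda(x)1$. Multiply $\lambda$ and $\rho$ by scalar series
so that $\lambda(x)1=\rho(x)1=1+x$. Then
\[
\lambda(x)(1+y)=\rho(y)(1+x).
\]
The left side is affine in $y$ and the right side is affine in $x$. So both equal
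$(1+x)(1+y)$ for a bilinear product on $A$ with unit $1$, and $F=P(A)$. Finally
$\dim A\geq3$, because a two--dimensional unital algebra is commutative and associative
and would give $\dim\g=1$.

\section{Proof of Theorem \ref{ado.th}}

By Lemma~\ref{dictionary.lem}, $\g$ is finite--dimensional whenever $S$ is a homomorphic
image of a linear Sabinin algebra. So we assume (a) in this section, and all modules are
finite--dimensional. By the classical Ado theorem $\g$ has a faithful module. We write
$\Rad$ and $\Rad_u$ for the radical and the unipotent radical of an algebraic group, and
we use the following standard facts.
\begin{itemize}
\item If $G$ is the hull of $\g$, then $\Lie[G,G]=[\g,\g]$. Hulls commute with
homomorphisms of algebraic groups. The ideal $[\g,\g]\cap\rad\g$ acts nilpotently on
every module. A linear Lie algebra whose radical consists of nilpotent operators is
algebraic. See \cite[Section 7]{Bo} and \cite{J}.
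\item A closed subgroup $H\subseteq G$ is called observable if it is the stabilizer of a
vector in a rational module or, equivalently, if $G/H$ is quasi--affine. This relation is
transitive. It holds if $H$ has no nontrivial characters, and also if
$\Rad_uH\subseteq\Rad_uG$. See \cite{BHM,Gr}.
\end{itemize}
For two faithful modules $M$ and $M'$, the group $[G,G]$ attached to $M\oplus M'$ maps
with finite kernel onto those attached to $M$ and to $M'$. Hence (b) does not depend on
the module. The proof of the criterion is modelled on Sukhanov's description of
observable subgroups by means of parabolic ones \cite{Su}. What makes it work is that
Theorem~\ref{class.th} determines the image of $\h$ in every simple quotient of $\g$.

A quotient $S/N$ of projective type gives an epimorphism $\g\to sl(A)$, whose kernel
determines $N$. So there are finitely many such quotients $S/N_1,\dots,S/N_r$, and
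\[
\g/\rad\g=sl(A_1)\times\dots\times sl(A_r)\times\fs'.
\]
Let $\fp_i\subseteq sl(A_i)$ be the stabilizer of $k1$, and let $\chi_i$ be the character
by which $\fp_i$, and hence $\h$, acts on this line. Since
$V/N_i=\operatorname{Hom}(k1,A_i/k1)$,
\begin{equation}\label{trace.eq}
\tau_i=-d_i\chi_i,\qquad d_i=\dim A_i .
\end{equation}

\begin{lemma}\label{levi.lem}
The algebra $\h$ maps onto $\prod\fp_i$. If $\fs$ is a simple factor of $\fs'$, then
either $\h$ maps onto $\fs$, or $\fs=so(8)$ is the multiplication algebra of a quotient of
$S$ isomorphic to the seven--dimensional simple Malcev algebra and $\h$ maps onto $so(7)$.
In particular, the image of $\rad\h$ in $\g/\rad\g$ is $\prod\rad\fp_i$.
\end{lemma}
\begin{proof}
By Lemma~\ref{dictionary.lem}(3), a subalgebra $\fq\supseteq\h$ equals $\h+\fn$, where
$\fn$ is the largest ideal of $\g$ in $\fq$, and $\g/\fn$ is the multiplication algebra of
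a quotient of $S$. Taking for $\fq$ the preimage of $\prod\fp_i$ we get the first
statement.

Suppose that $\h$ does not map onto $\fs$, and take for $\fq$ the preimage of its image.
We get a quotient of $S$ with multiplication algebra $\fs$. It is simple, again by
Lemma~\ref{dictionary.lem}(3), and Theorem~\ref{class.th} applies. It is not a Lie algebra,
since the left and the right translations of a group commute. It is not in case (1), by
(\ref{affine.eq}), nor in case (2), by the choice of $\fs$. So its loop is the formal
sphere of unit octonions. The left and right multiplications by traceless octonions
generate $so(8)$ \cite[Chapter III]{Sc}, and the stabilizer of $1$ is $so(7)$.

The last statement follows, as the image of $\h$ in each factor of $\fs'$ is semisimple.
\end{proof}

Put $\h'=\h\cap[\g,\g]$. If $r=0$, the lemma gives
$\rad\h'\subseteq[\g,\g]\cap\rad\g$. Then (b) holds and (c) is void. So the first
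assertion of the theorem is a special case of the general criterion.

\medskip
\noindent\emph{The conditions are necessary.} Let $\h$ be the stabilizer of $v\in M$. Then
$M$ is faithful, and $\h'$ is the stabilizer of $v$ in the algebraic Lie algebra
$[\g,\g]$. This gives (b).

Say that a character of $\h$ occurs if $\h$ acts by it on some line in a $\g$--module. Sums
of such characters occur, and so do the restrictions of characters of $\g$. The trace
$\trace_V$ of $\h$ on $V\cong\g v$ occurs in $\Lambda^nM$. If $\fn_i$ is the kernel of
$\g\to sl(A_i)$, then $N_i\cong\fn_i/(\fn_i\cap\h)$. Hence
$-\trace_{N_i}=\trace_{\fn_i\cap\h}-\trace_{\fn_i}$ occurs: the first term does in an
exterior power of $\g$, and the second extends to $\g$. Therefore each
$\tau_i=\trace_V-\trace_{N_i}$ occurs, and so does $\tau=\sum\tau_i$.

Let $\tau$ occur on $kw$. Passing to an irreducible quotient of the module generated by
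$w$, we may assume that $w$ lies in an irreducible module. By Lie's theorem this module is
$k_\phi\otimes M'$, where $\phi$ is a character of $\g$ and $M'$ is a module over
$\g/\rad\g$. By Lemma~\ref{levi.lem}, $w$ is an eigenvector of each $\rad\fp_i$ in $M'$. So
it is killed by the nilradical $[\rad\fp_i,\rad\fp_i]$ of $\fp_i$. Let $z_i$ be the central
element of a Levi factor of $\fp_i$ with $\chi_i(z_i)=1$. It is a positive rational
multiple of a fundamental coweight. Its eigenvalue $a_i$ on $w$ is then the value of a
dominant weight at $z_i$, which is a nonnegative rational number.

The characters $\tau$ and $\phi+\sum a_i\chi_i$ agree on $\rad\h$ and vanish on a Levi
subalgebra of $\h$, so they are equal. By (\ref{trace.eq}), $\sum(1+a_i/d_i)\tau_i$
vanishes on $\h'$. This gives (c).

\medskip
\noindent\emph{The conditions are sufficient.} Put $\chi=(\chi_1,\dots,\chi_r)$. By (b),
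$\chi(\h')\subseteq k^r$ is the Lie algebra of a subtorus, so it is defined over
$\mathbb Q$. By (c), its annihilator is spanned by a finite set $\Sigma$ of vectors with
positive integer coordinates. For $m\in\Sigma$ the character $\sum m_i\chi_i$ vanishes on
$\h'$, so it extends to a character $\phi_m$ of $\g$. Then $\h$ kills the vector
\[
v_m=1\otimes\bigotimes_i1^{\otimes m_i}\ \in\ k_{-\phi_m}\otimes\bigotimes_iA_i^{\otimes m_i}.
\]
Let $M_0$ be a faithful representation of $\g/[\g,\g]$ by nilpotent operators. Let $M$ be
the direct sum of a faithful $\g$--module, $M_0$, the $A_i$ and the $k_{\phi_m}$. Let
$G,H\subseteq GL(M)$ be the hulls of $\g$ and $\h$.

We first show that $H$ is observable. Let $P\subseteq G$ be the stabilizer of the lines
$k1\subseteq A_i$, and let $J$ be the identity component of the stabilizer of all the
$v_m$. (If $r=0$, then $P=J=G$.) Then $J$ is observable in $G$, it contains $H$ and
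$\Rad_uP$, and it lies in $P$ because the $m_i$ are positive. By Lemma~\ref{levi.lem}, the
image of $H$ in each simple adjoint quotient of $G$ is semisimple, or it is the line
stabilizer in some $PGL(A_i)$. Hence $\Rad H\subseteq\Rad P$, and
\[
\Rad_uH\subseteq\Rad_uP\subseteq\Rad_uJ .
\]
So $H$ is observable in $J$, and therefore in $G$. By Lemma~\ref{dictionary.lem}(2), it
remains to prove that $\g\cap\Lie H=\h$.

Let $X\in\g\cap\Lie H$. The image of $\h$ in $gl(M_0)$ is algebraic, so it equals that of
$\Lie H$. Subtracting an element of $\h$, we may assume that $X\in[\g,\g]$. Then
$\phi_m(X)=0$ and $Xv_m=0$ for all $m\in\Sigma$, so $\chi(X)\in\chi(\h')$. Subtracting an
element of $\h'$, we may assume that $\chi(X)=0$. Thus $X\in\Lie Z$, where $Z$ is the
identity component of the subgroup of $H\cap[G,G]$ that fixes $1\in A_i$ for all $i$.

The group $Z$ is normal in $H$, so $\Rad Z\subseteq\Rad H\subseteq\Rad P$. Since $\chi$
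vanishes on $\Lie Z$, the image of $\Rad Z$ in $G/\Rad G$ is unipotent. The identity
component of $[G,G]\cap\Rad G$ is unipotent as well. Hence $\Rad Z$ is unipotent, and $Z$
has no nontrivial characters.

By (b), $\h'$ is the Lie algebra of a connected subgroup $H'$ with
$[H,H]\subseteq H'\subseteq H$. Write $H/H'=D\times W$, where $D$ is a torus and $W$ is a
vector group. The image of $\h$ in $\Lie W$ is algebraic and has hull $W$, so
$\dim W\leq\dim\h/\h'$. The group $H/H'$ acts on $M_0$ through a unipotent group of
dimension $\dim\h/\h'$. Therefore $W$ acts faithfully on $M_0$. Now $Z$ maps into $W$ and
acts trivially on $M_0$. So $Z\subseteq H'$ and $X\in\h$, as required.

\medskip
\noindent\emph{The central extension.} Assume only (a), and take hulls $G,H$ in any faithful
module. Let $\h_1$ be the intersection of $\h$ with the kernels of the differentials of all
the algebraic characters of $H$. It contains $[\h,\h]=\Lie[H,H]$ and maps into the Lie
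algebra of the unipotent part of $H/[H,H]$. So $\h_1=\Lie H_1$ for a connected normal
subgroup $H_1$ of $H$ with no nontrivial characters. Put
\[
\ft=\h/\h_1,\qquad\tilde\g=\g\times\ft,\qquad\tilde\h=\{(X,X+\h_1)\mid X\in\h\}.
\]
We define a loop by a pair of connected transversals, as in \cite{NK}. Let $o$ be the base
point of the formal homogeneous space $\exp\tilde\g/\exp\tilde\h$, and for formal variables
$x\in V$ and $s\in\ft$ set
\[
\tilde L_{x,s}=(L_x,\exp s),\qquad\tilde R_{x,s}=(R_x,\exp s).
\]
Both $(x,s)\mapsto\tilde L_{x,s}o$ and $(x,s)\mapsto\tilde R_{x,s}o$ are systems of
coordinates. By Lemma~\ref{units.lem} the logarithm of $c(x,y)$ has its coefficients in
$\h_1$. Hence
\[
\tilde L_{x,s}\tilde R_{y,s'}o=\tilde R_{y,s'}\tilde L_{x,s}o .
\]
Take this point as the product of $\tilde L_{x,s}o$ and $\tilde R_{y,s'}o$. We obtain a
formal loop with unit $o$, left translations $\tilde L$ and right translations $\tilde R$.
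Its multiplication algebra is $\tilde\g$, which acts faithfully because $\tilde\h$ contains
no nonzero ideal. The projection $\tilde\g\to\g$ induces a homomorphism of this loop onto
$F$. The translations by points of the kernel lie in $\exp\ft$, so the kernel is central.

The variety $G/H_1$ is quasi--affine. It is homogeneous under $G\times H/H_1$, where the
second factor acts on the right, and the stabilizer of the base point is
$\{(h,hH_1)\mid h\in H\}$. So this subgroup is the stabilizer of a vector in some module.
Its Lie algebra meets $\tilde\g$ in $\tilde\h$. By Lemma~\ref{dictionary.lem}(2) the new
loop is linear. This completes the proof of Theorem~\ref{ado.th}.

\medskip
As an example, let $P(A_1)$ and $P(A_2)$ be of projective type and let
$S=\UX(A_1\times A_2)/k(1,\alpha)$ with $\alpha\in k$. Then $\h'$ is the subalgebra of
$\fp_1\times\fp_2$ defined by $\chi_2=\alpha\chi_1$. So $S$ is linear exactly when $\alpha$
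is a negative rational number.

\section{Proof of the corollaries}

In this section the product of a loop is written as juxtaposition.

\begin{proof}[Proof of Corollary \ref{variety.cor}]
Varieties are closed under quotients, and algebras of projective type are not linear. So
the criterion follows from Theorem~\ref{ado.th}. For projective type $\dim\g=n^2+2n$. Thus
it is enough to show that $\dim\g<n^2+2n$ in the three varieties. We may assume that $F$ is
not isomorphic to $x+y$, for which $\dim\g=n$.

Consider the Lie algebra of triples of vector fields $(X,Y,Z)$ with
\[
Z(F(x,y))=D_1F(x,y)X(x)+D_2F(x,y)Y(y).
\]
If $X(0)=Y(0)=0$, then $X=Y=Z$ belongs to the Lie algebra $\fd$ of derivations of $F$. The
lowest term of a derivation is additive, hence linear, so $\fd$ embeds into $gl(V)$. The
image does not contain $\id$, for otherwise $F$ would be homogeneous of degree one in
suitable coordinates. So $\dim\fd<n^2$, and the triples form a space of dimension less than
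$n^2+2n$.

Moufang loops satisfy $x(yz)=(xyx)(x^{-1}z)$ and $(yz)x=(yx^{-1})(xzx)$. Conjugacy closed
loops are defined by $x(yz)=((xy)/x)(xz)$ and $(yz)x=(yx)(x\backslash(zx))$. Taking
logarithms, we see that in both cases every element of $\g$ is the third member of a triple.

A loop is automorphic if the products of translations and their inverses that fix the unit
are automorphisms. In this case the transformations $L_x\exp X$, with $X$ a formal point of
$\fd$, form a formal group of dimension $n+\dim\fd$ that contains all the translations. Its
Lie algebra contains $\g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bol.cor}]
We first recall that a simple finite--dimensional left alternative algebra $B$ is
alternative. If $B$ is not nil, this is Albert's theorem \cite{Al}. If $B$ were nil, its
left multiplications would be nilpotent and closed under the Jordan product. They would
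generate a nilpotent associative algebra \cite[Chapter II]{J}, against $B^2=B$.

A left Bol loop satisfies $x(xz)=(xx)z$. If the loop $x+y+xy$ of $B$ is left Bol, then $B$ is
left alternative. If $P(A)$ is left Bol, then the operators $z\mapsto a(az)$ and
$z\mapsto a^2z$ of $A$ are proportional for $a=1+x$. They agree on $1$, so $A$ is left
alternative. For projective type $A$ is simple, since its ideals are $\g$--stable. So in
cases (1) and (2) of Theorem~\ref{class.th} a Bol loop is Moufang. Moufang loops are not of
projective type, by the previous proof. Hence no Bol algebra is of projective type, and the
second assertion follows from Theorem~\ref{ado.th}.

A simple Bol algebra is simple as a Sabinin algebra, because its operations are polynomials
in the product of $U(S)$. If it is not Malcev, we conclude that $\g$ is
infinite--dimensional and that $[\g_0,\g_0]$ is $sl(V)$ or $sp(V)$. The left Bol identity can
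be written as $L_xR_w=R_{x\backslash w}L_xR_x$. Comparing with the case $w=0$ we get
\[
L_xR_wL_x^{-1}=R_{x\backslash w}R_{x\backslash0}^{-1}.
\]
So $\exp(\ad\log L_x)$ preserves $\fr[[x]]$, and $\fr$ is an ideal of $\g$. Since $\fr$ is
transitive, $\fr_1\supseteq[V,\g_2]\neq0$, and $\fr_0$ is an ideal of $\g_0$ containing
$[V,\g_1]$. For $n\geq2$ the partial derivatives of a nonzero quadratic field are not all
scalar. Hence $\fr_0\supseteq[\g_0,\g_0]$, and Lemma~\ref{submodule.lem} applies to $\fr$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{top.cor}]
Let $G$ be the multiplication group of $Q=G/H$, with $\Lie G$ simple. Choose points
$y_1,\dots,y_m\in Q$ with discrete common stabilizer. Then $g\mapsto(gy_i)_i$ is an analytic
immersion. Its composition with the continuous map $x\mapsto L_x$ is the analytic map
$x\mapsto(R_{y_i}x)_i$. So $x\mapsto L_x$ is analytic, and so is $x\mapsto R_x$. The forms
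$L_x^{-1}dL_x$ and $R_x^{-1}dR_x$ take values in the multiplication algebra of the real formal
loop of $Q$ near the unit, hence everywhere. As the translations generate $G$, this algebra is
$\Lie G$. Thus $\g=\Lie G\otimes\mathbb C$ is the multiplication algebra of the complexified
Sabinin algebra $S$. Either $\g$ is simple, or $\Lie G$ is a complex simple algebra and $\g$
is the sum of two conjugate ideals.

Take a simple quotient of $S$. If its multiplication algebra is not simple, then it is $\g$,
and the quotient is $S$ itself. By Theorem~\ref{class.th} and (\ref{affine.eq}), $S$ is then a
Lie algebra, and the left translations generate a proper ideal of $\Lie G$. This is
impossible. So $\h$ fails to map onto some simple factor of $\g$, and Lemma~\ref{levi.lem}
leaves two possibilities.

Suppose that the factor is $so(8,\mathbb C)$. Then either $\Lie G=so(8,\mathbb C)$, or $S$ is
the seven--dimensional simple Malcev algebra. The real forms of the latter come from the two
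real octonion algebras \cite{Ku}, and they give $so(8)$ and $so(4,4)$.

Suppose that the factor is $sl(d,\mathbb C)$, with $d\geq3$, and comes from a quotient of
projective type. If $\g$ has two factors, then $\h$ is the product of two conjugate line
stabilizers by Lemma~\ref{levi.lem}, and $Q$ is covered by $\mathbb CP^{d-1}$. If $\g$ is
simple, the line stabilizer is defined over $\mathbb R$. Then $\Lie G=sl(d,\mathbb R)$ and $Q$
is covered by $S^{d-1}$. But the left translations make $Q$ parallelizable. This excludes
$\mathbb CP^{d-1}$, whose Euler characteristic is not zero, and for $S^{d-1}$ it forces $d=4$
or $d=8$ \cite{BM}.

Conversely, the elements of norm one in the division, split and complex octonions form
connected loops that give the three orthogonal algebras. In dimension $d\geq3$, consider the
affine space of all products with a given unit $1$. The condition that the left
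multiplications generate $pgl(d)$ is Zariski open. It is not empty: two generic endomorphisms
$X,Y$ generate $pgl(d)$ and make $1,X1,Y1$ independent, so they can be prescribed as the left
multiplications by $X1$ and $Y1$. For $d=4$ and $d=8$ the real division algebras form a
nonempty open set in the Euclidean topology, so one of them satisfies the condition. Its
projective space is a topological loop with multiplication group $PSL(d,\mathbb R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. A. Akivis and A. M. Shelekhov, \emph{Geometry and algebra of multidimensional
three-webs}, Kluwer, 1992.

\bibitem{Al} A. A. Albert, The structure of right alternative algebras, \emph{Ann. of Math.}
59 (1954), 408--417.

\bibitem{BHM} A. Bia{\l}ynicki-Birula, G. Hochschild and G. D. Mostow, Extensions of
representations of algebraic linear groups, \emph{Amer. J. Math.} 85 (1963), 131--144.

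\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{BM} R. Bott and J. Milnor, On the parallelizability of the spheres,
\emph{Bull. Amer. Math. Soc.} 64 (1958), 87--89.

\bibitem{F1} \'A. Figula, On the multiplication groups of three-dimensional topological loops,
\emph{J. Lie Theory} 21 (2011), 385--415.

\bibitem{F2} \'A. Figula, Lie groups as multiplication groups of topological loops,
\emph{J. Math. Sci.} 218 (2016), 742--747.

\bibitem{Gr} F. D. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory},
Lecture Notes in Math. 1673, Springer, 1997.

\bibitem{HM} J.-M. Hwang and N. Mok, Prolongations of infinitesimal linear automorphisms of
projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under
K\"ahler deformation, \emph{Invent. Math.} 160 (2005), 591--645.

\bibitem{J} N. Jacobson, \emph{Lie algebras}, Interscience, 1962.

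\bibitem{KN} S. Kobayashi and T. Nagano, On filtered Lie algebras and geometric structures III,
\emph{J. Math. Mech.} 14 (1965), 679--706.

\bibitem{Ku} E. N. Kuzmin, Mal'tsev algebras and their representations,
\emph{Algebra and Logic} 7 (1968), 233--244.

\bibitem{MP1} J. Mostovoy and J. M. P\'erez-Izquierdo, Ideals in non-associative universal
enveloping algebras of Lie triple systems, arXiv:math/0506179.

\bibitem{MP2} J. Mostovoy and J. M. P\'erez-Izquierdo, Formal multiplications, bialgebras of
distributions and non-associative Lie theory, \emph{Transform. Groups} 15 (2010), 625--653.

\bibitem{MPS1} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, Hopf algebras in
non-associative Lie theory, \emph{Bull. Math. Sci.} 4 (2014), 129--173.

\bibitem{MPS2} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, Nilpotent Sabinin
algebras, \emph{J. Algebra} 419 (2014), 95--123.

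\bibitem{NS} P. T. Nagy and K. Strambach, \emph{Loops in group theory and Lie theory},
de Gruyter, 2002.

\bibitem{NK} M. Niemenmaa and T. Kepka, On multiplication groups of loops, \emph{J. Algebra}
135 (1990), 112--122.

\bibitem{P1} J. M. P\'erez-Izquierdo, Right ideals in non-associative universal enveloping
algebras of Lie triple systems, arXiv:math/0602431.

\bibitem{P2} J. M. P\'erez-Izquierdo, Algebras, hyperalgebras, nonassociative bialgebras and
loops, \emph{Adv. Math.} 208 (2007), 834--876.

\bibitem{PS} J. M. P\'erez-Izquierdo and I. P. Shestakov, An envelope for Malcev algebras,
\emph{J. Algebra} 272 (2004), 379--393.

\bibitem{Ro} M. Rosenlicht, Toroidal algebraic groups, \emph{Proc. Amer. Math. Soc.} 12 (1961),
984--988.

\bibitem{Sa} A. A. Sagle, Simple Malcev algebras over fields of characteristic zero,
\emph{Pacific J. Math.} 12 (1962), 1057--1078.

\bibitem{Sc} R. D. Schafer, \emph{An introduction to nonassociative algebras}, Academic Press,
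1966.

\bibitem{SU} I. P. Shestakov and U. U. Umirbaev, Free Akivis algebras, primitive elements, and
hyperalgebras, \emph{J. Algebra} 250 (2002), 533--548.

\bibitem{Su} A. A. Sukhanov, Description of the observable subgroups of linear algebraic
groups, \emph{Math. USSR-Sb.} 65 (1990), 97--108.

\end{thebibliography}

\end{document}
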